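\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{An elementary proof of the entropy formula\\ for generic points of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,\phi)$ be a compact metric flow, $\mu$ an ergodic measure and $G_\mu(\phi)$ the set of its generic points. For flows without fixed points, Wang, Chen, Wu and Lin proved that
$$h^B_{top}(\phi,G_\mu(\phi))=h_\mu(\phi_1),$$
where the Bowen entropy on the left is defined by reparametrization balls. We give a short proof from the definitions. It uses no estimate on the time distortion of reparametrizations, and no result of ergodic theory beyond Birkhoff's theorem and the basic properties of the entropy of a partition. The proof also shows that fixed points may be allowed.
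\end{abstract}

\section{Introduction}

In this paper $(X,d)$ is a compact metric space and $\phi=(\phi_t)_{t\in\mathbb R}$ is a continuous flow on $X$, possibly with fixed points. We write $\mathcal M_\phi(X)$ for the Borel probability measures preserved by every $\phi_t$, and $\mathcal E_\phi(X)$ for those which are ergodic for the flow. The generic points of $\mu\in\mathcal M_\phi(X)$ form the set
$$G_\mu(\phi)=\Big\{x\in X:\ \lim_{t\to\infty}\frac1t\int_0^tf(\phi_\tau x)\,d\tau=\int_Xf\,d\mu\ \text{ for all }f\in C(X)\Big\}.$$

Bowen \cite{Bow} introduced an entropy of dimension type for arbitrary subsets. For a continuous map and an ergodic measure, he showed that its value on the set of generic points is the entropy of the measure. For flows, Thomas \cite{Th1,Th2} proposed comparing orbits up to a change of time, and Sun and Vargas \cite{SV} studied measure-theoretic entropy in this way. Let $Rep[0,t]$ consist of the continuous, strictly monotone maps $\alpha:[0,t]\to\mathbb R$ with $\alpha(0)=0$. The \emph{reparametrization ball} $B(x,t,\epsilon,\phi)$ is the set of $y\in X$ for which some $\alpha\in Rep[0,t]$ satisfies
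$$d(\phi_{\alpha(\tau)}x,\phi_\tau y)<\epsilon\quad\text{for all }\tau\in[0,t].$$
Dou, Fan and Qiu \cite{DFQ} used these balls to define the Bowen entropy $h^B_{top}(\phi,Z)$ of a set $Z\subset X$. Wang, Chen, Wu and Lin then obtained the analogue of Bowen's theorem.

\begin{theorem}[\cite{WCWL}]\label{old}
If $\phi$ has no fixed points and $\mu\in\mathcal E_\phi(X)$, then $h^B_{top}(\phi,G_\mu(\phi))=h_\mu(\phi_1)$.
\end{theorem}

Their lower bound combines the variational principle of \cite{DFQ} with a non-ergodic Brin--Katok formula for reparametrization balls. That formula is derived from the ergodic decomposition, the Shannon--McMillan--Breiman theorem and Thomas's estimate of the time distortion $|\alpha(\tau)-\tau|$. Their upper bound follows Pfister and Sullivan \cite{PfS}.

Later, Pacifico and Sanhueza \cite{PS} treated all continuous flows, for an entropy defined without reparametrizations. They reduce the problem to Bowen's theorems for $\phi_1$, using the ergodic decomposition and Jacobs's theorem. To reach Theorem \ref{old} by this route, one must also cover a reparametrization ball by few ordinary Bowen balls. Coverings of this type appear in \cite[Section 3]{WCWL}, in the work of Pedrosa, Rego and Trilles \cite[Section 4]{PRT} and, for rescaled balls of $C^1$ vector fields, in \cite[Section 3]{ZW}. All of them begin by controlling the time distortion. For the balls $B(x,t,\epsilon,\phi)$ such control is impossible at a fixed point.

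We prove the following two statements directly, with none of these tools. For flows without fixed points they are Theorems 1.2 and 1.3 of \cite{WCWL}. In both, the entropy may be infinite.

\begin{theorem}\label{lower}
Let $(X,\phi)$ be a compact metric flow and $\mu\in\mathcal M_\phi(X)$. Every $Y\subset X$ with $\mu(Y)=1$ satisfies $h_\mu(\phi_1)\le h^B_{top}(\phi,Y)$.
\end{theorem}

\begin{theorem}\label{main}
Let $(X,\phi)$ be a compact metric flow and $\mu\in\mathcal E_\phi(X)$. Then
$$h^B_{top}(\phi,G_\mu(\phi))=h_\mu(\phi_1).$$
\end{theorem}

The main simplification is that $\alpha(\tau)$ is never compared with $\tau$. We put a mark on the orbit of $x$ each time it has moved a fixed distance. An orbit that follows it needs a definite time to get from one mark to the next, whatever $\alpha$ is, and this alone gives the covering. Both entropy inequalities then come from assigning weights of total mass at most one to words. Neither inequality uses ergodicity, so it does not matter that $\mu$ may fail to be ergodic for $\phi_1$.

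The other ingredients are adapted from known arguments. Recording $\alpha$ by an integer sequence at the multiples of a large time is done in \cite{WCWL,ZW}, and goes back to \cite{Th2,SV}. Shrinking the atoms of a partition to compact sets comes from Misiurewicz's proof of the variational principle \cite{Mis}. Cutting an orbit greedily into good blocks and single steps is the method of Ornstein and Weiss \cite{OW}, and the weights are those of Kraft's inequality in coding theory; see \cite{Sh} for both. The upper bound is a continuous-time form of Bowen's block counting \cite{Bow}.

Section \ref{two} fixes the definitions and lists the standard facts that we use. Section \ref{three} contains the covering lemma. Theorems \ref{lower} and \ref{main} are proved in Sections \ref{four} and \ref{five}.

\section{Preliminaries}\label{two}

\subsection{Bowen entropy of a flow}

For $Z\subset X$, $s\ge0$, $N\in\mathbb N$ and $\epsilon>0$, let $\mathcal M^s_{N,\epsilon}(\phi,Z)$ be the infimum of $\sum_ie^{-st_i}$ over the finite or countable covers of $Z$ by balls $B(x_i,t_i,\epsilon,\phi)$ with $x_i\in X$ and $t_i\ge N$. This quantity can only grow when $N$ increases or $\epsilon$ decreases. Following \cite{DFQ}, put
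\begin{gather*}
\mathcal M^s(\phi,Z)=\lim_{\epsilon\to0}\lim_{N\to\infty}\mathcal M^s_{N,\epsilon}(\phi,Z)=\sup_{N,\epsilon}\mathcal M^s_{N,\epsilon}(\phi,Z),\\
h^B_{top}(\phi,Z)=\inf\{s\ge0:\mathcal M^s(\phi,Z)=0\},
\end{gather*}
with $\inf\emptyset=\infty$.

Let $d_t(x,y)=\max_{0\le\tau\le t}d(\phi_\tau x,\phi_\tau y)$. For each $t$ this metric is uniformly equivalent to $d$. Call a set \emph{$(t,r)$-small} if its $d_t$-diameter is at most $r$. If $A$ is $(t,r)$-small and $A'$ is $(t',r)$-small, then $A\cap\phi_{-t}A'$ is $(t+t',r)$-small.

By uniform continuity, for each $r>0$ there is $m\in\mathbb N$ such that $d(\phi_uz,z)\le r$ whenever $z\in X$ and $|u|\le1/m$. Applying this along the orbit of $z$ gives
\begin{equation}\label{speed}
d_t(\phi_uz,z)\le r\qquad\text{for all }z\in X,\ |u|\le1/m,\ t\ge0.
\end{equation}
Note that $m$ does not depend on $t$.

\subsection{Measure-theoretic entropy and generic points}

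Let $\mu\in\mathcal M_\phi(X)$. All partitions are finite and Borel. We write $\xi(x)$ for the atom of $\xi$ containing $x$, and $\xi_n=\bigvee_{k=0}^{n-1}\phi_{-k}\xi$. The entropy $H_\mu(\xi)=-\sum_{A\in\xi}\mu(A)\log\mu(A)$ is monotone under refinement and subadditive under joins, and
$$h_\mu(\phi_1)=\sup_\xi h_\mu(\phi_1,\xi),\qquad h_\mu(\phi_1,\xi)=\lim_{n\to\infty}\frac1nH_\mu(\xi_n)$$
(see \cite[Chapter 4]{Wal}). If the atoms of a partition $\zeta$ carry positive weights $w(A)$ of sum at most $1$, then
\begin{equation}\label{gibbs}
H_\mu(\zeta)\le\int_X-\log w(\zeta(x))\,d\mu(x).
\end{equation}
Indeed, $\sum\mu(A)\log\frac{w(A)}{\mu(A)}\le\sum(w(A)-\mu(A))\le0$, the sums being over the atoms of positive measure.

We need two standard facts about generic points.
\begin{itemize}
\item[(G1)] If $\mu\in\mathcal E_\phi(X)$, then $\mu(G_\mu(\phi))=1$. This is Birkhoff's theorem for flows, applied to a countable dense subset of $C(X)$.
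\item[(G2)] If $x\in G_\mu(\phi)$ and $A$ is a Borel set with $\mu(\partial A)=0$, then $\frac1t\int_0^t1_A(\phi_\tau x)\,d\tau\to\mu(A)$ as $t\to\infty$. This is the portmanteau theorem on weak$^*$ convergence.
\end{itemize}

\section{A covering lemma for reparametrization balls}\label{three}

\begin{lemma}\label{cover}
For all $r,\delta>0$ there is $\epsilon>0$ such that every ball $B(x,t,\epsilon,\phi)$ is covered by at most $2e^{\delta t}$ open $(\lceil t\rceil,r)$-small sets.
\end{lemma}

\begin{proof}
Since $r$ is arbitrary, it suffices to find $(\lceil t\rceil,8r)$-small sets. Choose, in this order, $m$ as in \eqref{speed}, an integer $T\ge1$ with $mT+1\le e^{\delta T}$, and $\epsilon>0$ such that $d(z,z')<\epsilon$ implies $d_T(z,z')<r$.

Fix $x$ and $t$. Define \emph{marks} $0=u_0<u_1<\cdots$ by
$$u_{j+1}=\min\{u>u_j:\ d_T(\phi_ux,\phi_{u_j}x)\ge3r\},$$
stopping if this set is empty. By \eqref{speed} the marks are more than $1/m$ apart. So for every $u\ge0$ there is a last mark $u_j\le u$, and it satisfies $d_T(\phi_ux,\phi_{u_j}x)<3r$.

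Let $y\in B(x,t,\epsilon,\phi)$, and suppose first that its reparametrization $\alpha$ is increasing. Then $d_T(\phi_{\alpha(\tau)}x,\phi_\tau y)<r$ for $\tau\in[0,t]$. If $\alpha(\tau)=u_j$ and $\alpha(\tau')=u_{j+1}$, then
$$d_T(\phi_\tau y,\phi_{\tau'}y)>3r-2r=r,$$
and \eqref{speed} forces $\tau'-\tau>1/m$. Being continuous, $\alpha$ skips no mark, so it passes at most $mT$ marks in any time interval of length $T$.

Put $n=\lfloor t/T\rfloor$, and for $0\le k\le n$ let $u_{j_k}$ be the last mark not exceeding $\alpha(kT)$. Then $j_0=0$ and $0\le j_{k+1}-j_k\le mT$. Hence at most $(mT+1)^n\le e^{\delta t}$ sequences $(j_0,\dots,j_n)$ occur as $y$ varies. The point $y$ lies in the open set
$$\{z\in X:\ d_T(\phi_{kT}z,\phi_{u_{j_k}}x)<4r\ \text{ for }0\le k\le n\},$$
which depends only on the sequence. This set is $((n+1)T,8r)$-small, and $(n+1)T\ge\lceil t\rceil$.

For the points with a decreasing reparametrization, repeat the argument with $\phi_{-u}x$ in place of $\phi_ux$ and $-\alpha$ in place of $\alpha$. This adds at most $e^{\delta t}$ sets.
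\end{proof}

\section{Proof of Theorem \ref{lower}}\label{four}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose that $\mathcal M^s(\phi,Y)=0$. Fix a partition $\xi$ and $\delta>0$. It suffices to show that $h_\mu(\phi_1,\xi)\le s+3\delta$.

\medskip\noindent{\bf Step 1. The scale.}
By regularity of $\mu$, choose compact sets $K_A\subset A$ for $A\in\xi$ whose union $K$ is so large that the partition $\eta=\{K\}\cup\{A\setminus K:A\in\xi\}$ has $H_\mu(\eta)<\delta$. Take $r>0$ smaller than the distances between distinct sets $K_A$. Two points at distance at most $r$ in the same atom of $\eta$ lie in the same atom of $\xi$. So if $\zeta$ is any partition into $(n,r)$-small sets, then $\zeta\vee\eta_n$ refines $\xi_n$, and
\begin{equation}\label{compare}
H_\mu(\xi_n)\le H_\mu(\zeta)+n\delta.
\end{equation}

\medskip\noindent{\bf Step 2. An alphabet.}
Take $\epsilon$ from Lemma \ref{cover}. Cover $Y$ by balls $B(x_i,t_i,\epsilon,\phi)$ with $t_i\ge1$ and $\sum_ie^{-st_i}\le1/8$, and apply the lemma to each ball. We obtain open sets $U_1,U_2,\dots$ covering $Y$ and integers $\ell_i\ge1$ such that $U_i$ is $(\ell_i,r)$-small and
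$$\sum_ie^{-(s+\delta)\ell_i}\le\frac14.$$
Also cover $X$ by open $(1,r)$-small sets $V_1,\dots,V_q$. Since $\mu(Y)=1$, some finite union $U=U_1\cup\dots\cup U_M$ satisfies $\mu(X\setminus U)\log(4q)<\delta$.

Regard $U_1,\dots,U_M,V_1,\dots,V_q$, in this order, as distinct letters. Give $U_i$ length $\ell_i$ and weight $e^{-(s+\delta)\ell_i}$, and give $V_j$ length $1$ and weight $1/(4q)$. Let $L$ be the largest length. The weight of a word is the product of the weights of its letters. The letters have total weight at most $1/2$, so the nonempty words have total weight at most $\sum_{k\ge1}2^{-k}=1$.

\medskip\noindent{\bf Step 3. Coding the orbits.}
Fix $n\ge1$ and assign a word to each $x\in X$ as follows. Starting from $k=0$, write down the first letter that contains $\phi_kx$ and add its length to $k$. Repeat until $k\ge n$. The points with a given word form an $(n,r)$-small Borel set, and these sets make up a finite partition $\zeta$. Give each atom the weight $w$ of its word.

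The letters in the word of $x$ have total length at most $n+L$, and a letter $V_j$ is written only at times $k<n$ with $\phi_kx\notin U$. Therefore
$$-\log w(\zeta(x))\le(s+\delta)(n+L)+\log(4q)\sum_{k=0}^{n-1}1_{X\setminus U}(\phi_kx).$$
By \eqref{gibbs} and the invariance of $\mu$, we get $H_\mu(\zeta)\le(s+\delta)(n+L)+n\delta$. Inserting this in \eqref{compare}, dividing by $n$ and letting $n\to\infty$ gives $h_\mu(\phi_1,\xi)\le s+3\delta$.
\end{proof}

By (G1), the theorem applies to the generic points of an ergodic measure.

\begin{corollary}\label{cor}
If $\mu\in\mathcal E_\phi(X)$, then $h_\mu(\phi_1)\le h^B_{top}(\phi,G_\mu(\phi))$.
\end{corollary}

\section{Proof of Theorem \ref{main}}\label{five}

Theorem \ref{main} follows from Corollary \ref{cor} and the next proposition.

\begin{prop}
If $\mu\in\mathcal M_\phi(X)$, then $h^B_{top}(\phi,G_\mu(\phi))\le h_\mu(\phi_1)$.
\end{prop}

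\begin{proof}
We may assume that $h_\mu(\phi_1)<\infty$. Fix $s>a>h_\mu(\phi_1)$ and $r>0$, and take $m$ as in \eqref{speed}. Let $\xi$ be a partition into $(1,r)$-small sets with $\mu$-null boundaries. Such a partition is generated by a finite cover by small balls, because all but countably many spheres about a given point are null.

Choose $T\in\mathbb N$ with $H_\mu(\xi_T)<aT$. The atoms of $\xi_T$ are $(T,r)$-small and have null boundaries. If $(p(A))_{A\in\xi_T}$ is a strictly positive probability vector close enough to $(\mu(A))_{A\in\xi_T}$, then the step function $f(x)=-\log p(\xi_T(x))$ has $\int f\,d\mu<aT$. Put
$$Z_n=\Big\{z\in X:\ \frac1n\sum_{k=0}^{n-1}f(\phi_{kT}z)<aT\Big\}.$$
This is the union of the $(nT,r)$-small sets $\bigcap_{k=0}^{n-1}\phi_{-kT}A_k$ with $A_k\in\xi_T$ and $\prod_kp(A_k)>e^{-anT}$. The products over all words $(A_0,\dots,A_{n-1})$ add up to $1$, so there are at most $e^{anT}$ such sets. Let $F_n$ consist of one point from each nonempty one.

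Let $x\in G_\mu(\phi)$. By (G2) and the boundedness of $f$,
$$\frac1T\int_0^T\frac1n\sum_{k=0}^{n-1}f(\phi_{kT-u}x)\,du=\frac1{nT}\int_{-T}^{(n-1)T}f(\phi_\tau x)\,d\tau\longrightarrow\int f\,d\mu<aT.$$
So for every large $n$ there is $u\in[0,T]$ with $\phi_{-u}x\in Z_n$, and hence $z\in F_n$ with $d_{nT}(\phi_{-u}x,z)\le r$. It follows that $d_{(n-1)T}(x,\phi_uz)\le r$. Round $u$ to a nearest point $v$ of $D=\{0,\frac1m,\frac2m,\dots,T\}$. By \eqref{speed}, $d_{(n-1)T}(x,\phi_vz)\le2r$, and the identity reparametrization shows that
$$x\in B(\phi_vz,(n-1)T,3r,\phi).$$
Thus, for each $N$, these balls with $n>N$, $z\in F_n$ and $v\in D$ cover $G_\mu(\phi)$. Consequently
$$\mathcal M^s_{N,3r}(\phi,G_\mu(\phi))\le(mT+1)\sum_{n>N}e^{anT-s(n-1)T},$$
which tends to $0$ as $N\to\infty$ because $s>a$. As $r$ is arbitrary, $\mathcal M^s(\phi,G_\mu(\phi))=0$ for every $s>h_\mu(\phi_1)$.
\end{proof}

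\begin{thebibliography}{99}

\bibitem{Bow} R. Bowen, Topological entropy for noncompact sets, \emph{Trans. Amer. Math. Soc.} 184 (1973), 125--136.

\bibitem{DFQ} D. Dou, M. Fan and H. Qiu, Topological entropy on subsets for fixed-point free flows, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 6319--6331.

\bibitem{Mis} M. Misiurewicz, A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space, \emph{Ast\'erisque} 40 (1976), 147--157.

\bibitem{OW} D. Ornstein and B. Weiss, The Shannon--McMillan--Breiman theorem for a class of amenable groups, \emph{Israel J. Math.} 44 (1983), 53--60.

\bibitem{PS} M. J. Pacifico and D. Sanhueza, On Bowen's entropy inequality and almost specification for flows, arXiv:1908.08072.

\bibitem{PRT} E. Pedrosa, E. Rego and A. Trilles, On the invariance of expansive measures for flows, arXiv:2506.21533.

\bibitem{PfS} C.-E. Pfister and W. G. Sullivan, On the topological entropy of saturated sets, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 929--956.

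\bibitem{Sh} P. C. Shields, \emph{The Ergodic Theory of Discrete Sample Paths}, Graduate Studies in Mathematics 13, Amer. Math. Soc., 1996.

\bibitem{SV} W. Sun and E. Vargas, Entropy of flows, revisited, \emph{Bol. Soc. Brasil. Mat.} 30 (1999), 315--333.

\bibitem{Th1} R. F. Thomas, Entropy of expansive flows, \emph{Ergodic Theory Dynam. Systems} 7 (1987), 611--625.

\bibitem{Th2} R. F. Thomas, Topological entropy of fixed-point free flows, \emph{Trans. Amer. Math. Soc.} 319 (1990), 601--618.

\bibitem{Wal} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{WCWL} Y. Wang, E. Chen, T. Wu and Z. Lin, Bowen entropy of sets of generic points for fixed-point free flows, arXiv:1901.02135.

\bibitem{ZW} M. Zhao and X. Wen, Topological and metric pressure for singular flows, arXiv:2510.27216.

\end{thebibliography}
\end{document}
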